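\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp decay of singular values]{Sharp decay of singular values of weighted composition operators with touching boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Putinar and Tener showed that the singular values of the operator $W_\varphi f=(\varphi')^{1/2}f\circ\varphi$ between Hardy spaces of smooth Jordan domains satisfy $s_n\le 1+K/n$.
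We prove that $(s_n-1)_+$ decays faster than every power of $n$, and that it lies in $\ell^{1/(k+\alpha-1)}$ when the boundaries are of class $C^{k,\alpha}$.
Both statements are best possible.
They follow from a Lieb--Thirring inequality for restriction operators, whose constant does not depend on the domain.
For smooth boundaries we also show that finitely many singular values exceed $1$ precisely when every contact has finite order, and we find the exact number of zeros of the eigenfunctions above the essential norm.
\end{abstract}
\maketitle

\section{Introduction}

A univalent map $\varphi:U\to V$ between Jordan domains acts on their arclength Hardy spaces by the weighted composition operator
\[
W_\varphi:H^2(V)\to H^2(U),\qquad W_\varphi f=(\varphi')^{1/2}\,f\circ\varphi .
\]
Its second quantization $\Lambda(W_\varphi)$ appears in the free fermion conformal field theory, where one needs to allow the boundaries of $\varphi(U)$ and $V$ to touch \cite{Ten19}.
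Putinar and Tener \cite[Thms.~2.1 and 4.4]{PT18} studied this situation for $C^\infty$ boundaries.
They proved that $W_\varphi$ has essential norm $1$ and that its singular values satisfy $s_n(W_\varphi)\le 1+K/n$.
For $\varphi(U)\neq V$ they also proved that the eigenvalues $\lambda_0>\lambda_1>\cdots$ of $|W_\varphi|$ above the essential norm are simple, and that an eigenfunction for $\lambda_n$ has at most $n$ zeros.

We determine the optimal decay in every H\"older class and in the smooth class.
For real $r>1$ write $r=k+\alpha$ with $k$ an integer and $0<\alpha\le1$, and let $\cJ^r$ be the set of bounded Jordan domains with $C^{k,\alpha}$ boundary.
Thus $\cJ^2$ corresponds to $C^{1,1}$.
We write $\cJ^\infty$ for $C^\infty$ boundaries, and call a sequence \emph{rapidly decreasing} if it is $O(n^{-N})$ for every $N$.
Our results are collected in the next theorem, whose parts appear below as Theorems \ref{thmDecay}, \ref{thmSharp}, \ref{thmContact} and \ref{thmZeros}.

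\begin{thmalpha}\label{thmA}
Let $1<r\le\infty$ and let $\varphi:U\to V$ be univalent, with $U,V,\varphi(U)\in\cJ^r$ and $\varphi(U)\ne V$.
Write $s_n=s_n(W_\varphi)$.
\begin{enumerate}
\item If $r=\infty$, then $(s_n-1)_+$ is rapidly decreasing.
\item If $r<\infty$, then $\sum_n(s_n-1)_+^{1/(r-1)}<\infty$. In particular $s_n\le1+o(n^{1-r})$.
\item Neither conclusion can be improved. If $\epsilon_n>0$ is nonincreasing, and is rapidly decreasing $(r=\infty)$ or lies in $\ell^{1/(r-1)}$ $(r<\infty)$, then some such $\varphi$ has $s_n\ge1+\epsilon_n$ for all large $n$.
\item If $r=\infty$, then $\{n:s_n>1\}$ is finite if and only if $\partial\varphi(U)$ and $\partial V$ have no contact of infinite order.
\item If $r=\infty$, then an eigenfunction for $\lambda_n$ has exactly $n$ zeros in $V$.
\end{enumerate}
\end{thmalpha}

Parts (1) and (2) come from a single geometric estimate, Theorem \ref{thmLT}.
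Map $V$ onto the upper half-plane so that $\partial\varphi(U)$ becomes a bounded curve $\Gamma$, and let $\theta$ be the angle between $\Gamma$ and the positive real direction.
Then for every $p>0$,
\begin{equation}\label{eqIntroLT}
\sum_n(\log^+s_n)^p\le C_p\int_{\Gamma\setminus\R}|\theta|^{1+p}\,\frac{ds}{y},
\end{equation}
with $C_p$ depending only on $p$.
This has the form of a one-dimensional Lieb--Thirring inequality for a first order operator, with $\theta$ as the potential and hyperbolic arclength as the coordinate.

The strongest earlier estimates that we know come from conformal field theory.
Putinar and Tener conjectured that $\sum(s_n-1)_+<\infty$ for smooth boundaries, and deduced this from \cite{Ten19} for maps lying in suitable semigroups.
Henriques and Tener \cite{HT24,HT25} have since integrated every unitary positive energy representation of the Virasoro algebra to a representation, by bounded operators, of a central extension of the semigroup of smooth annuli with touching boundaries.
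That semigroup contains the smooth univalent self-maps of the disk, so we regard summability in the smooth case as known.
Summability yields the rate $o(1/n)$, and corresponds to $p=1$ in \eqref{eqIntroLT}; the faster rates require $p<1$.
For $p=1$ and a graph $y=f(x)$ of bounded slope, the integral in \eqref{eqIntroLT} is comparable to $\int (f')^2/f$, the quantity in the quantum energy inequality of Fewster and Hollands \cite{FH05}.
This case of \eqref{eqIntroLT} supplies the direct proof of summability requested in \cite{PT18}, and extends it to $C^{1,1}$ boundaries.

Section \ref{secLT} contains the proof of \eqref{eqIntroLT}.
In Section \ref{secDecay} we derive the decay rates, show that they are optimal, and apply them to $\Lambda(W_\varphi)$.
Section \ref{secContact} treats the order of contact and the zeros of eigenfunctions.

\section{Singular values and a Lieb--Thirring inequality}\label{secLT}

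For $U\in\cJ^r$, the Hardy space $H^2(U)$ is the closure of the polynomials in $L^2(\partial U,ds)$.
On the upper half-plane $\HH$ we write $z=x+iy$ and use the norm $\|u\|^2=\int_\R|u|^2dx$.
Rational functions are dense in $H^2(\HH)$.
The singular values of a bounded operator $T$ are given by the minimax formulas
\[
s_n(T)=\inf_{\operatorname{codim}E<n}\|T|_E\|=\sup_{\dim E=n}\ \min_{u\in E,\ \|u\|=1}\|Tu\| .
\]

The operator $W_\varphi$ is unitary when $\varphi$ is onto.
Otherwise some point of $\partial V$ lies outside $\overline{\varphi(U)}$, and we choose a Riemann map $\psi:V\to\HH$ sending it to $\infty$.
By the Kellogg--Warschawski theorem \cite[Thms.~3.5 and 3.6]{Pom92}, if $\partial V$ is $C^{1,\beta}$ with $0<\beta<1$, then away from that point $\psi'$ extends to a nonvanishing $\beta$-H\"older function on $\overline V$, which is smooth if $\partial V$ is.
So $\Omega=\psi(\varphi(U))$ is a bounded Jordan domain with $C^1$ boundary $\Gamma$.
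As in \cite[Prop.~4.1]{PT18}, composing with unitaries gives
\[
s_n(W_\varphi)=s_n(R),\qquad\text{where } R:H^2(\HH)\to L^2(\Gamma,ds),\quad Ru=u|_\Gamma .
\]
The restriction operator $R$ is bounded for any $C^1$ curve in $\overline\HH$, by Carleson's embedding theorem.
Orient $\Gamma$ counterclockwise and write $dz=e^{i\theta}ds$ with $-\pi<\theta\le\pi$.
Note that $\theta=0$ on $\Gamma\cap\R$.

\begin{Theorem}\label{thmLT}
For every $p>0$ there is a constant $C_p$ such that, for every bounded Jordan domain $\Omega\subset\HH$ with $C^1$ boundary $\Gamma$,
\[
\sum_{n\ge1}\big(\log^+s_n(R)\big)^p\le C_p\,\cE_p(\Gamma),\qquad \cE_p(\Gamma):=\int_{\Gamma\setminus\R}|\theta|^{1+p}\,\frac{ds}{y}.
\]
\end{Theorem}

We will bound $R^*R-1$ from above by Toeplitz operators.
For a positive measure $\mu$ on $\HH$ define $T_\mu$ on $H^2(\HH)$ by $\langle T_\mu u,u\rangle=\int|u|^2d\mu$.
Let $B(z,\rho)$ denote the open ball for the hyperbolic metric $ds/y$.
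Luecking's theorem \cite{Lue87} gives, for $0<p<\infty$,
\begin{equation}\label{eqLuecking}
\sum_ns_n(T_\mu)^p\le C_p[\mu]_p,\qquad
[\mu]_p:=\int_\HH\Big(\int_{B(z,1)}\frac{d\mu(\zeta)}{\Im\zeta}\Big)^p\,\frac{dx\,dy}{y^2}.
\end{equation}
(Luecking works on the disk, with the sum $\sum(2^n\mu(Q_{n,j}))^p$ over dyadic Whitney boxes. The Cayley transform turns that sum into a quantity comparable to $[\mu]_p$.)

The first lemma treats Lipschitz graphs.
Its proof uses a localized Littlewood--Paley identity; the global identity was used for such operators in \cite{Sha87,PT18}.
The choice of length scale is modeled on covering proofs of eigenvalue bounds for Schr\"odinger operators, such as Weidl's \cite{Wei96}.

\begin{Lemma}\label{lemGraph}
Let $p>0$, let $f:\R\to(0,\infty)$ be Lipschitz, and let $q$ be a compactly supported measurable function, not almost everywhere zero, with $|f'|\le q\le1$.
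Put
\[
u^\sharp(x)=\max\{|u(x+iy)|:f(x)/2\le y\le2f(x)\}.
\]
There is a positive measure $\mu$ with $[\mu]_p\le C_p\int q^{1+p}f^{-1}dx$ such that, for all rational $u\in H^2(\HH)$,
\begin{equation}\label{eqGraph}
\int_\R|u(x+if(x))|^2dx+8\int_\R q\,(u^\sharp)^2dx-\|u\|^2\le\int|u|^2d\mu .
\end{equation}
\end{Lemma}

\begin{proof}
Let $0<\delta\le1/4$ be a number to be fixed in Step 3, in terms of $p$ alone.
We write $K$ for absolute constants and $C$ for constants depending on $p$ and $\delta$.

\emph{Step 1: the length scale.}
Put $v=q/f$.
For each $x$ there is a unique $\ell(x)>0$ with
\begin{equation}\label{eqScale}
\ell(x)^p\int_{I(x)}v^{1+p}=\delta^{1+p},\qquad I(x)=(x-\ell(x),x+\ell(x)).
\end{equation}
No $I(x)$ properly contains another, so $\ell$ is $1$-Lipschitz.
Each $I(x)$ meets the support of $q$, so $\ell(x)\to\infty$ as $|x|\to\infty$.
By H\"older's inequality $\int_{I(x)}v\le2\delta$.
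Since $|(\log f)'|\le v\le1/f$, it follows from this and \eqref{eqScale} that
\begin{equation}\label{eqSlow}
f(x)/2\le f\le2f(x)\ \text{ on }I(x),\qquad\ell(x)\ge\delta f(x)/4 .
\end{equation}

Choose points $a_1,a_2,\ldots$ successively, with $a_m$ minimizing $\ell$ among those $x$ for which $I(x)$ is disjoint from $I(a_1),\ldots,I(a_{m-1})$.
The process terminates, because these intervals meet a fixed compact set and have length at least $2\min\ell$.
Given $x$, let $m$ be the first index such that $I(a_m)$ meets $I(x)$.
Then $\ell(x)\ge\ell(a_m)$, hence $\ell(x)\ge|x-a_m|/2$, and $f(x)\le4f(a_m)$ by \eqref{eqSlow}.
Therefore
\begin{align*}
\int\frac{f^p}{\ell^{1+p}}
&\le C\sum_m\int\frac{f(a_m)^p\,dx}{(\ell(a_m)+|x-a_m|)^{1+p}}
\le C\sum_m\frac{f(a_m)^p}{\ell(a_m)^p}\\
&\le C\sum_mf(a_m)^p\int_{I(a_m)}v^{1+p}\le C\int\frac{q^{1+p}}f .
\end{align*}

Define $x_j$ for $j\in\Z$ by $x_0=0$ and $x_{j+1}=x_j+\ell(x_j)/8$.
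This is possible because $x\mapsto x+\ell(x)/8$ is a homeomorphism, and the intervals $J_j=[x_j,x_{j+1}]$ tile $\R$.
Put $h=\ell+2f$, and let $\ell_j,f_j,h_j$ be the values of $\ell,f,h$ at $x_j$.
On $J_j^*=(x_j-\ell_j/4,x_j+\ell_j/4)$ the three functions are within a factor $2$ of these values.
Hence the $J_j^*$ overlap at most $K$ times, and the last estimate gives
\begin{equation}\label{eqSum}
\sum_j(f_j/\ell_j)^p\le C\int q^{1+p}/f .
\end{equation}

\emph{Step 2: integration by parts.}
Let $w=|u|^2$, so that $\Delta w=4|u'|^2$ and $|\nabla w|=2|u||u'|$.
For each $x$,
\[
w(x,0)-w(x,f)=\int_0^h\min(y,f)\,w_{yy}\,dy-f\,w_y(x,h).
\]
The function $G(x)=\int_0^h\min(y,f)\,w_x\,dy$ is locally Lipschitz and tends to $0$ at $\pm\infty$, and
\[
G'=\int_0^h\min(y,f)\,w_{xx}\,dy+f'\int_f^hw_x\,dy+fh'\,w_x(x,h).
\]
Substituting $w_{yy}=4|u'|^2-w_{xx}$ and integrating in $x$, we obtain
\begin{equation}\label{eqIdentity}
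\|u\|^2-\int w(x,f)\,dx=4\cD+\int f'\int_f^hw_x\,dy\,dx+\int f\,(h'w_x-w_y)(x,h)\,dx,
\end{equation}
where $\cD=\int_\R\int_0^h\min(y,f)\,|u'|^2\,dy\,dx$.

Let $b=\max(f/2,\ell/8)$, so that $h/12\le b\le h$, and let $z_j=x_j+ih_j$.
There is an absolute constant $\rho$ such that all points $x+iy$ with $x\in J_j$ and $b(x)\le y\le h(x)$ lie in $B(z_j,\rho-1)$.
At these points Cauchy's estimates give
\[
|u|^2+h_j^2|u'|^2\le KN_j,\qquad N_j:=h_j^{-2}\int_{B(z_j,\rho)}|u|^2\,dx\,dy .
\]
Put $S(x)=\int_{f/2}^b|u'(x+iy)|\,dy$.
For $x\in J_j$, both $\max_{f/2\le y\le h}|u|$ and $\int_{f/2}^h|u'|\,dy$ are at most $S(x)+KN_j^{1/2}$.
We also have $|h'|\le3$, $\int_{J_j}q\le4\delta f_j\le f_j$ and $\int_{J_j}f/h_j\le f_j$.
By \eqref{eqIdentity}, the left side of \eqref{eqGraph} is therefore at most
\begin{equation}\label{eqThree}
-4\cD+K\int qS^2dx+K\sum_jf_jN_j .
\end{equation}

\emph{Step 3: the first term absorbs the second.}
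Let $Q_j=J_j^*\times(f_j/8,\ell_j/4)$, which may be empty, and let $E_j=\int_{Q_j}|u'|^2$.
On $Q_j$ we have $y<h$ and $\min(y,f)\ge f_j/8$, so $\sum f_jE_j\le K\cD$.

For $x\in J_j$, put $F_y(x)=|u'(x+iy)|$ if $f(x)/2\le y\le\ell(x)/8$, and $F_y(x)=0$ otherwise.
Then $S=\int_0^{\ell_j}F_y\,dy$ on $J_j$.
Whenever $F_y(x)\neq0$, the Euclidean disk of radius $y/2$ about $x+iy$ lies in $Q_j$.
The mean value inequality and Fubini's theorem give
\[
\|F_y\|_\infty\le KE_j^{1/2}y^{-1},\qquad\|F_y\|_2\le KE_j^{1/2}y^{-1/2}.
\]
With $t=2(1+p)/p$, it follows that $\|F_y\|_t\le KE_j^{1/2}y^{-1+1/t}$, and then Minkowski's inequality gives $\|S\|_{L^t(J_j)}\le KtE_j^{1/2}\ell_j^{1/t}$.
By \eqref{eqScale} we have $\|v\|_{L^{1+p}(J_j)}\le\delta\ell_j^{-2/t}$, so
\[
\int_{J_j}qS^2\le2f_j\,\|v\|_{L^{1+p}(J_j)}\|S\|_{L^t(J_j)}^2\le Kt^2\delta\,f_jE_j .
\]
The second term of \eqref{eqThree} is thus at most $Kt^2\delta\cD$.
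Fix $\delta$ so that this is at most $4\cD$.

\emph{Step 4: the measure.}
We have proved \eqref{eqGraph} with $\mu=\sum\mu_j$, where $\mu_j$ is $Kf_jh_j^{-2}$ times area measure on $B(z_j,\rho)$.
Here $\int d\mu_j/y\le Kf_j/\ell_j$.
If $x+iy\in B(z_j,\rho+1)$, then $h_j$ is comparable to $y$.
So $J_j$ lies within distance $Ky$ of $x$, and it has length at least $\delta y/K$ by \eqref{eqSlow}.
Consequently the balls $B(z_j,\rho+1)$ overlap at most $C$ times, and $[\mu]_p\le C\sum(f_j/\ell_j)^p$.
Now apply \eqref{eqSum}.
\end{proof}

The second lemma compares an arbitrary curve with a Lipschitz graph beneath it.
Suppose that $\Gamma$ does not meet $\R$, let $y_*=\max_\Gamma y$, and define
\begin{equation}\label{eqEnvelope}
f(x)=\min\Big(y_*,\ \min_{a+ib\in\Gamma}\big(b+|x-a|\big)\Big).
\end{equation}
This function is positive, $1$-Lipschitz, nonconstant, and equal to $y_*$ for large $|x|$.
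The curve $\Gamma$ lies on or above its graph.
Let $\Gamma_0$ be the part of $\Gamma$ on the graph, which contains the lowest points of $\Gamma$, and let $\Gamma_1=\Gamma\setminus\Gamma_0$.

\begin{Lemma}\label{lemEnvelope}
Both $L:=\int_{\Gamma_1}ds/y$ and $\int_\R|f'|^{1+p}f^{-1}dx$ are at most $C_p\,\cE_p(\Gamma)$.
\end{Lemma}

\begin{proof}
Let $X$ be the projection of $\Gamma_0$ to $\R$, and let $Z=\{x\notin X:f(x)<y_*\}$.
For $x\in Z$ the minimum in \eqref{eqEnvelope} is attained with $a\ne x$, and $f$ has slope $\pm1$ between $a$ and $x$.
So $|f'|=1$ almost everywhere on $Z$.
We claim that
\begin{equation}\label{eqSlicing}
\int_{\Gamma_1}\cos\theta\,\frac{ds}y\le\int_Z\frac{dx}f\le\int_{\Gamma_1}|\sin\theta|\,\frac{ds}y .
\end{equation}

For almost every $x$ in the projection of $\Gamma$, the vertical line through $x$ crosses $\Gamma$ transversally at heights $y_1<\cdots<y_{2m}$, where $\cos\theta$ has the signs $+,-,\ldots,+,-$.
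If $x\in X$, only the first crossing is on $\Gamma_0$, and $-1/y_2+1/y_3-\cdots-1/y_{2m}\le0$.
If $x\notin X$, then $x\in Z$ and $1/y_1-1/y_2+\cdots-1/y_{2m}\le1/f(x)$.
Integration in $x$ gives the first inequality.

For almost every $c\in(\min f,y_*)$, the line $y=c$ crosses both $\Gamma$ and the graph of $f$ transversally, finitely often.
By \eqref{eqEnvelope}, each component of $\{f<c\}$ contains the projection of a point of $\Gamma\cap\{y<c\}$.
It then contains the projection of the whole arc of $\Gamma\cap\{y<c\}$ through that point.
So there are at least as many arcs as components, and the line meets $\Gamma$ at least as often as it meets the graph.
Discarding the common points, we get
\[
\#\{x\in Z:f(x)=c\}\le\#\big(\Gamma_1\cap\{y=c\}\big).
\]
Integration against $dc/c$ gives the second inequality.

By \eqref{eqSlicing} and H\"older's inequality,
\[
L\le\int_{\Gamma_1}(1-\cos\theta+|\sin\theta|)\frac{ds}y\le2\int_{\Gamma_1}|\theta|\frac{ds}y\le2\,\cE_p(\Gamma)^{\frac1{1+p}}L^{\frac p{1+p}} .
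\]
As $L$ is finite, $L\le2^{1+p}\cE_p(\Gamma)$.
The set $Z$ contributes at most $L$ to $\int|f'|^{1+p}/f$, by \eqref{eqSlicing}.
At non-isolated points of $X$ where $f'$ exists we have $|f'|=|\tan\theta|\le1$, so $|f'|\le2|\theta|$, and $X$ contributes at most $2^{1+p}\cE_p(\Gamma)$.
Outside $X\cup Z$ we have $f'=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLT}]
We may assume that $\Gamma$ does not meet $\R$.
Indeed, $\cE_p(\Gamma+i\epsilon)\le\cE_p(\Gamma)$ because $\theta=0$ on $\Gamma\cap\R$.
Moreover $u(\cdot+i\epsilon)\to u$ in $H^2(\HH)$ as $\epsilon\downarrow0$, so by the second minimax formula the restriction operators $R_\epsilon$ for $\Gamma+i\epsilon$ satisfy $s_n(R)\le\liminf s_n(R_\epsilon)$.

Let $\nu$ be the measure $ds/y$ on $\Gamma_1$.
Split $\Gamma_1$ into
\[
\Gamma'=\{z\in\Gamma_1:\nu(B(z,2))\ge1/20\},\qquad\Gamma''=\Gamma_1\setminus\Gamma'.
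\]
Let $\mu'$ be Euclidean arclength on $\Gamma'$, and let $p_0=\min(p,1)$.
If $B(z,1)$ meets $\Gamma'$ then $\nu(B(z,3))\ge1/20$, so $\nu(B(z,3))^{p_0}\le20\,\nu(B(z,3))$.
By Fubini's theorem, $[\mu']_{p_0}\le KL$.

Now let $z=a+ib\in\Gamma''$.
Following $\Gamma$ from $z$, we reach $\Gamma_0$ within hyperbolic length $1/20$, and so $|f(a)-b|\le b/10$.
Hence $0.8\,b\le f(x)\le1.2\,b$ for $|x-a|<b/10$.
The mean value inequality on the disk of radius $b/10$ about $z$ gives
\[
|u(z)|^2\le\frac7b\int_{|x-a|<b/10}u^\sharp(x)^2dx .
\]
Therefore
\[
\int_{\Gamma''}|u|^2ds\le7\int q_1(u^\sharp)^2dx,\qquad q_1(x):=\nu\{a+ib\in\Gamma'':|x-a|<b/10\}.
\]
The points counted by $q_1(x)$ lie in $B(x+if(x),1)$, so they are within distance $2$ of one another, and $q_1\le1/20$ by the definition of $\Gamma''$.
Also $\int q_1/f\le L$ by Fubini's theorem.
By Lemma \ref{lemEnvelope}, the function $q=\max(|f'|,q_1)\le1$ satisfies $\int q^{1+p}/f\le C_p\,\cE_p(\Gamma)$.

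On $\Gamma_0$ we have $ds\le(1+q)\,dx$.
Adding the contributions of $\Gamma_0$, $\Gamma''$ and $\Gamma'$ and applying Lemma \ref{lemGraph}, we find that
\[
R^*R\le1+T_\mu+T_{\mu'},\qquad[\mu]_p+[\mu']_{p_0}\le C_p\,\cE_p(\Gamma).
\]
So $s_{2n}(R)^2\le s_{2n-1}(R)^2\le1+s_n(T_\mu)+s_n(T_{\mu'})$.
Since $(\log(1+a+b))^p\le C_p(a^p+b^{p_0})$ for $a,b\ge0$, the theorem follows from \eqref{eqLuecking}.
\end{proof}

\section{Decay rates and second quantization}\label{secDecay}

We now apply Theorem \ref{thmLT} to boundaries of given regularity, and show that nothing is lost in doing so.

\begin{Theorem}\label{thmDecay}
Let $\varphi:U\to V$ be univalent with $U,V,\varphi(U)\in\cJ^r$.
Then $(s_n(W_\varphi)-1)_+$ lies in $\ell^{1/(r-1)}$ if $1<r<\infty$, and is rapidly decreasing if $r=\infty$.
\end{Theorem}

\begin{Theorem}\label{thmSharp}
Let $1<r\le\infty$.
Let $\epsilon_n>0$ be a nonincreasing sequence which lies in $\ell^{1/(r-1)}$ if $r<\infty$, and is rapidly decreasing if $r=\infty$.
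There is $U\in\cJ^r$, properly contained in $\D$, whose inclusion $\iota:U\to\D$ satisfies $s_n(W_\iota)\ge1+\epsilon_n$ for all large $n$.
\end{Theorem}

The second quantization $\Lambda(T)=\bigoplus_n\Lambda^n(T)$ of a bounded operator has norm $\prod_n\max(1,s_n(T))$, finite or infinite \cite[Thm.~3.1]{PT18}.
Taking $p=1$, $r=2$ and $\epsilon_n=1/n$ in Theorems \ref{thmLT}, \ref{thmDecay} and \ref{thmSharp} respectively, we obtain the following.

\begin{Corollary}
We have $\log\|\Lambda(W_\varphi)\|\le C_1\cE_1(\Gamma)$.
The operator $\Lambda(W_\varphi)$ is bounded whenever the boundaries are $C^{1,1}$.
For every $\alpha<1$ there is an example with $C^{1,\alpha}$ boundaries in which it is unbounded.
\end{Corollary}

Theorem \ref{thmDecay} rests on a fact about roots of nonnegative functions.
For $g\in C^r$ with $r$ an integer it is contained in a theorem of Colombini and Lerner \cite{CL03}.
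We give a proof for all H\"older classes, using the decomposition into intervals of monotonicity of Ghisi and Gobbino \cite{GG13}.

\begin{Lemma}\label{lemRoots}
Let $g\in C^{k,\alpha}(\R)$ be nonnegative with compact support, where $k\ge1$ and $0<\alpha\le1$.
Put $r=k+\alpha$ and $p=1/(r-1)$.
Then $\int_{\{g>0\}}|g'|^{1+p}/g<\infty$.
\end{Lemma}

\begin{proof}
Constants may depend on $g$, which we take to be supported in $[0,1]$.
If $k=1$, then $0\le g(x)+tg'(x)+C|t|^r$ for all $t$, and optimizing in $t$ gives $|g'|^{1+p}\le Cg$.

Let $k\ge2$, and let $I$ be a component of $\{g'\ne0\}$.
Suppose that $d\ge|I|$ and that
\begin{equation}\label{eqRolle}
|g'|\le Cd^{r-1},\quad|g''|\le Cd^{r-2}\quad\text{within distance $d$ of $I$}.
\end{equation}
Taylor's formula with increment $-g'(x)/(Cd^{r-2})$, together with $g\geq0$, gives $(g')^2\le2Cd^{r-2}g$ on $I$.
The variable $\tau=g/d^r$ is monotone on $I$ and ranges over an interval $I'\subset(0,\infty)$ of length at most $C$.
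Since $p(r-1)=1$,
\[
\int_I\frac{|g'|^{1+p}}g\le C'd\int_{I'}\min(1,\tau^{p/2})\,\frac{d\tau}\tau\le C''d .
\]

Take finitely many components, and let $t_1<\cdots<t_N$ be their endpoints, which are zeros of $g'$.
For a component $(t_j,t_{j+1})$ with $j+k\le N$, put $d=t_{j+k}-t_j$.
By Rolle's theorem each of $g',\ldots,g^{(k)}$ vanishes in $[t_j,t_{j+k}]$, and repeated integration of the bound $|g^{(k)}|\le Cd^\alpha$ gives \eqref{eqRolle}.
For the remaining components, of which there are at most $k$, \eqref{eqRolle} holds with $d=1$.
The sum of all these numbers $d$ is at most $2k$, whichever components were taken.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDecay}]
A nonnegative nonincreasing sequence in $\ell^p$ is $o(n^{-1/p})$, so it is enough to treat finite $r$.
We may assume that $\varphi(U)\neq V$.
Put $p=1/(r-1)$ and $\beta=1/(1+p)$.
By Theorem \ref{thmLT} and compactness, it suffices to show that the integral $\cE_p(\Gamma)$ converges near each point of $\Gamma\cap\R$.

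Near a common point of $\partial V$ and $\partial\varphi(U)$, after a rigid motion, the two curves are parametrized by $z_0(t)=t+i\gamma(t)$ and $z(t)=z_0(t)+ig(t)$, with the domains lying above them.
Here $g\ge0$ is of class $C^{k,\alpha}$.
Since $\beta<\min(1,r-1)$, the derivative $\psi'$ is nonvanishing and $\beta$-H\"older there.
Hence $\Im\psi(z(t))\ge cg(t)$ for some $c>0$, and
\[
\psi'(z)z'-\psi'(z_0)z_0'=O(|g'|+g^\beta).
\]
The quantity $\psi'(z_0)z_0'$ is positive and bounded away from zero, so $|\theta|\le C(|g'|+g^\beta)$.
It follows that $|\theta|^{1+p}/y\le C(|g'|^{1+p}/g+1)$.
This is locally integrable by Lemma \ref{lemRoots}, applied to $g$ times a cutoff function.
\end{proof}

For the lower bound we show that a ripple of slope $\eta$ contributes a number of singular values proportional to its number of periods, each exceeding $1$ by a multiple of $\eta$.

\begin{Lemma}\label{lemRipple}
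There are $M,\eta_0>0$ and a rapidly decreasing sequence $\tau_n\ge0$ with the following property.
If $0<\eta\le\eta_0$, $\ell>0$, $a\in\R$, and $\Gamma$ contains the arc
\[
y=\eta\ell\Big(1+\cos\frac{x-a}\ell\Big),\qquad|x-a|\le2Mn\ell,
\]
then $s_{2n+1}(R)^2\ge1+\eta/10-\tau_n$.
\end{Lemma}

\begin{proof}
By translation and dilation we may take $a=0$ and $\ell=1$.
Put $f=\eta(1+\cos x)$ with $\eta\le1/2$, and let $\kappa=4\pi/M<1$.
Choose $\phi$ with $\hat\phi$ smooth and supported in $[0,\kappa]$, with $\|\phi\|=1$, and with $\sum_j|\hat\phi(\xi+2\pi j/M)|^2$ constant.
Then $\phi$ is entire and its translates $\phi(\cdot-Mj)$ are orthonormal.
Consider the $(2n+1)$-dimensional space of functions
\[
u=gP,\qquad g(z)=\sum_{|j|\le n}c_j\phi(z-Mj),\qquad P(z)=1-\tfrac14e^{iz}.
\]
The Fourier transform of $|g|^2$ is supported in $(-1,1)$.
So the integral of $|g|^2$ against a $2\pi$-periodic trigonometric polynomial is $\|g\|^2$ times the mean of that polynomial.
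In particular $\|u\|^2=\frac{17}{16}\|g\|^2$.

Since $\hat u$ is supported in $[0,2]$, we have $u\in H^2(\HH)$ and $\|u^{(m)}\|\le2^m\|u\|$.
By Taylor expansion, $u(x+if)-u-ifu'$ has $L^2$ norm at most $K\eta^2\|u\|$, with $K$ absolute.
Also $\|g'\|\le\kappa\|g\|$, and
\[
2f\Re(iP'\overline P)=\eta(1+\cos x)\big(\tfrac12\cos x-\tfrac18\big)
\]
has mean $\eta/8$.
Therefore
\begin{align*}
\int_\R|u(x+if)|^2dx&\ge\|u\|^2+2\Re\int_\R ifu'\overline u\,dx-K\eta^2\|u\|^2\\
&\ge\Big(1+\eta\big(\tfrac2{17}-K\kappa-K\eta\big)\Big)\|u\|^2 .
\end{align*}
Fix $M$ and $\eta_0$ so that this is at least $(1+\eta/10)\|u\|^2$.
By the Cauchy--Schwarz inequality, the range $|x|>2Mn$ contributes at most $\tau_n\|u\|^2$, where
\[
\tau_n=2(2n+1)\int_{|x|>Mn}\ \sup_{0\le y\le1}|\phi(x+iy)|^2dx .
\]
This sequence is rapidly decreasing because $\hat\phi$ is smooth.
The minimax formula finishes the proof.
\end{proof}

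\begin{proof}[Proof of Theorem \ref{thmSharp}]
Put $\eta_m=30(\epsilon_{2^m}+\tau_{2^m})$, for $m$ so large that $\eta_m\le\eta_0$ from then on.
Let $\ell_m=\eta_m^{1/(r-1)}$ if $r<\infty$, and $\ell_m=4^{-m}$ if $r=\infty$.
Then $\sum2^m\ell_m<\infty$, by Cauchy's condensation test in the first case.
Let $\chi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
We can choose a bounded sequence $a_m$ for which the functions
\[
f_m(x)=\eta_m\ell_m\Big(1+\cos\frac{x-a_m}{\ell_m}\Big)\,\chi\Big(\frac{x-a_m}{2^{m+1}M\ell_m}\Big)
\]
have disjoint supports.
They satisfy $\|f_m^{(j)}\|_\infty\le C_j\eta_m\ell_m^{1-j}$.
If $r=\infty$, these bounds are summable in $m$ for every $j$, so $f=\sum f_m$ is smooth.
If $r=k+\alpha$, they equal $C_j\ell_m^{r-j}$.
Then the series converges in $C^k$, and the cases $j=k,k+1$ bound the $\alpha$-H\"older seminorms of the $f_m^{(k)}$ uniformly.
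As the supports are disjoint, $f\in C^{k,\alpha}$.

Complete the graph of $f$, taken over a large interval, to the boundary of a domain $\Omega\in\cJ^r$ contained in $\HH$.
For large $m$ and $2^m\le n\le2^{m+1}$, Lemma \ref{lemRipple} gives
\[
s_n(R)^2\ge s_{2^{m+1}+1}(R)^2\ge1+3\epsilon_{2^m}\ge(1+\epsilon_n)^2 .
\]
Let $U$ be the image of $\Omega$ under the Cayley transform.
\end{proof}

\section{Order of contact and zeros of eigenfunctions}\label{secContact}

In this section $U,V,\varphi(U)\in\cJ^\infty$ and $\varphi(U)\ne V$.
The \emph{order of contact} at a point of $\partial\varphi(U)\cap\partial V$ is the order to which the distance to $\partial V$ vanishes there along $\partial\varphi(U)$.
It is even or infinite, and it equals the order of vanishing of $y$ along $\Gamma$ at the corresponding point.

\begin{Theorem}\label{thmContact}
The set $\{n:s_n(W_\varphi)>1\}$ is finite if and only if every contact has finite order.
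In particular it is finite when $\partial\varphi(U)$ and $\partial V$ are real-analytic.
\end{Theorem}

\begin{proof}
Suppose that every contact has finite order.
Then $\Gamma\cap\R$ consists of finitely many points $a_j$, with orders $2m_j$, and $1-\cos\theta\le Cy$ on $\Gamma$.
Put $P(z)=\prod(z-a_j)^{m_j}$.
The function $y/|P|^2$ is smooth and positive on $\Gamma$.
So there is a function $h$, holomorphic in $\Omega$ and smooth on $\overline\Omega$, such that $g=Pe^h$ satisfies $|g|^2=y$ on $\Gamma$.
Near $a_j$ on $\Gamma$, the argument of $z-a_j$ agrees modulo $\pi$ with the smooth function $\arctan(y/(x-a_j))$.
Hence $|\Im(\overline g\,dg)|\le C|g|^2ds$ along $\Gamma$.

Let $u\in H^2(\HH)$ be rational, and put $w=|u|^2$ and $v=gu$.
The Littlewood--Paley identity and Green's theorem give
\begin{align*}
\|u\|^2=\int_\HH y\,\Delta w\ge\int_\Omega y\,\Delta w
&=\int_\Gamma w\,dx+y\,(w_x\,dy-w_y\,dx)\\
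&=\int_\Gamma w\cos\theta\,ds+2\int_\Gamma y\Im(\overline u\,du).
\end{align*}
Since $\Im(\overline v\,dv)=y\Im(\overline u\,du)+|u|^2\Im(\overline g\,dg)$ on $\Gamma$, we conclude that
\[
\|u\|^2-\|Ru\|^2\ge2\int_\Gamma\Im(\overline v\,dv)-C\int_\Gamma|v|^2ds .
\]
Let $\sigma:\D\to\Omega$ be a Riemann map and write $v\circ\sigma=\sum c_mz^m$.
As $\sigma'$ is bounded, the right side is at least $4\pi\sum(m-N)|c_m|^2$ for some integer $N\geq 0$ independent of $u$.
So $\|Ru\|\le\|u\|$ whenever $u$ vanishes to order $N$ at $\sigma(0)$.
Such rational functions are dense in a closed subspace of codimension $N$, and thus $s_{N+1}(R)\le1$.

Conversely, suppose that there is a contact of infinite order, which we place at $0$.
Near $0$ the curve $\Gamma$ is the graph of a function $f$ vanishing to infinite order.
Fix $n$, and let $E$ be the span of $z^{-1},\ldots,z^{-2n}$.
For $u\in E$ and $\epsilon>0$, the function $u_\epsilon=u(\cdot+i\epsilon)$ lies in $H^2(\HH)$.
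For small $x$, uniformly in $\epsilon$,
\[
|u_\epsilon(x+if)|^2\sqrt{1+(f')^2}-|u_\epsilon(x)|^2=O\big(f|x|^{-4n-1}+(f')^2|x|^{-4n}\big)=O(1).
\]
Let $\Gamma_\rho$ be $\Gamma$ with the graph over $(-\rho,\rho)$ removed.
By dominated convergence, we obtain a Hermitian form on $E$,
\[
Q(u):=\lim_{\epsilon\downarrow0}\big(\|Ru_\epsilon\|^2-\|u_\epsilon\|^2\big)
=\lim_{\rho\downarrow0}\Big(\int_{\Gamma_\rho}|u|^2ds-\int_{|x|>\rho}|u|^2dx\Big).
\]

The space $E$ is preserved by the antilinear involution $u^*(z)=\overline{u(\overline z)}$, and $|u|^2=|u^*|^2=uu^*$ on $\R$.
The product $uu^*$ has a primitive $\Phi$ which is a real polynomial in $1/z$.
Since $f$ is flat at $0$, we have $\Phi(x+if(x))-\Phi(x)\to0$ as $x\to0$.
Thus $\int_{\Gamma_\rho}uu^*dz-\int_{|x|>\rho}uu^*dx\to0$, and
\[
Q(u)+Q(u^*)=\lim_{\rho\downarrow0}\int_{\Gamma_\rho}\big(|u|^2+|u^*|^2-2\Re(uu^*e^{i\theta})\big)ds
=\int_\Gamma\big|ue^{i\theta}-\overline{u^*}\big|^2ds .
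\]

We claim that this is positive for $u\ne0$.
If not, $d\Phi=|u^*|^2ds$ is real along $\Gamma\setminus\{0\}$, so $\Im\Phi$ is constant there, and letting $z\to0$ shows that the constant is $0$.
Near any real point, including the pole, the set $\{\Im\Phi=0\}$ consists of an interval of $\R$ and finitely many arcs transversal to it.
Since $\Gamma$ is tangent to $\R$ wherever they meet, the nonempty closed set $\Gamma\cap\R$ is then open in $\Gamma$.
This is impossible for a Jordan curve.

If $Q\le0$ on a subspace $E_-$, the claim shows that $E_-\cap E_-^*=0$, so $\dim E_-\le n$.
Hence $Q$ is positive definite on some $n$-dimensional subspace.
For small $\epsilon$ the same is true of the form $\|Ru_\epsilon\|^2-\|u_\epsilon\|^2$, and so $s_n(R)>1$.
\end{proof}

For compact restriction operators, the eigenfunction for $\lambda_n$ has exactly $n$ zeros, by the work of Fisher and Micchelli \cite{FM80}, \cite[Thm.~6.2]{Fis83}.
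The upper bound in \cite{PT18} is obtained by a passage to the limit, during which zeros might escape to the boundary.
We adapt the Fisher--Micchelli argument to the non-compact operator itself, and find that none do.

\begin{Theorem}\label{thmZeros}
Let $\lambda_0>\lambda_1>\cdots$ be the eigenvalues of $|W_\varphi|$ exceeding its essential norm.
An eigenfunction for $\lambda_n$ has exactly $n$ zeros in $V$, counted with multiplicity.
\end{Theorem}

\begin{proof}
Here we take $V=\D$, and let $R:H^2(\D)\to H^2(\varphi(U))$ be the restriction operator.
Write $\lambda=\lambda_n$.
The eigenvalues are simple \cite[Thm.~4.4]{PT18}, so $s_j(R)>\lambda$ for $j\le n$, and $s_{n+2}(R)<\lambda$.
Let $f=\Theta F$ be an eigenfunction, with $\Theta$ inner and $F$ outer.
Then
\begin{equation}\label{eqEigen}
\langle Ru,Rf\rangle=\lambda^2\langle u,f\rangle\qquad\text{for all }u\in H^2(\D).
\end{equation}
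Given a polynomial $P$, choose a polynomial $h$ with $\Re h=|P|^2$ on $\partial\D$.
Then $|P|^2\le\Re h$ on $\overline\D$, and the real part of \eqref{eqEigen} with $u=hf$ gives $\|R(Pf)\|\le\lambda\|Pf\|$.
By Beurling's theorem,
\begin{equation}\label{eqUpper}
\|Ru\|\le\lambda\|u\|\qquad\text{for all }u\in\Theta H^2(\D).
\end{equation}

Let $g$ be a bounded function in the model space $\mathcal K=H^2\ominus z\Theta H^2$.
Then $\Theta\overline g$ is the boundary value of some $\tilde g\in H^\infty$.
By \eqref{eqEigen}, the Cauchy--Schwarz inequality and \eqref{eqUpper},
\begin{align*}
\lambda^2\|Fg\|^2=\lambda^2\langle Fg\tilde g,f\rangle
&=\langle R(Fg\tilde g),Rf\rangle\\
&\le\|R(Fg)\|\,\|R(f\tilde g)\|\le\lambda\|R(Fg)\|\,\|Fg\| .
\end{align*}
So $\|R(Fg)\|\ge\lambda\|Fg\|$.
Since $s_{n+2}(R)<\lambda$, the bounded functions in $\mathcal K$ form a space of dimension at most $n+1$.
They include the reproducing kernels of $\mathcal K$, so $\dim\mathcal K\le n+1$, and $\Theta$ is a Blaschke product of some degree $d\le n$.
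Finally, \eqref{eqUpper} gives $s_{d+1}(R)\le\lambda$, which forces $d\ge n$.
\end{proof}

\end{document}
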